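\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\op}{\operatorname}
\newcommand{\m}{\mathbb}
\newcommand{\Z}{\mathcal Z}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A short proof of the embedding theorems for quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2010]{Primary 57S15; Secondary 57R40, 14M25}
\keywords{Quasitoric manifolds, moment-angle manifolds, equivariant embeddings, monomial maps}

\begin{abstract}
Buchstaber and Kustarev showed that the moment map of a quasitoric manifold, together with an explicit family of monomials, embeds the manifold equivariantly in $\m R^n\times\m C^q$ or in $\m R^n\times\m CP^{q-1}$. We give a short proof, with the same monomials and the same bounds on the dimension, by writing down a smooth left inverse of this map over each vertex chart of the polytope. The same formula yields their projective embedding theorem for toric varieties.
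\end{abstract}

\maketitle

\section{Preface}

Two classical theorems form the background of this paper (see \cite{mostow}, \cite{palais}, \cite{kodaira}).

\medskip
{\bf Theorem (Mostow--Palais).} Every closed manifold with a smooth action of a compact Lie group embeds equivariantly in a finite-dimensional representation of the group.

\medskip
{\bf Theorem (Kodaira).} Every compact complex manifold carrying a positive line bundle embeds holomorphically in a projective space.

\medskip
For a quasitoric manifold $M=\Z_P/K$ given by combinatorial data $(P,\Lambda)$, Buchstaber and Kustarev \cite{BK} obtained explicit counterparts of both results. Their main theorem attaches to every character $\tilde k$ of the torus $K$ a family of monomials in $z$ and $\bar z$. These monomials extend the moment map $\pi\colon M\to P$ to an equivariant embedding $M\to P\times\m CP^{q-1}$ (theorem \ref{projective} below). The trivial character gives a Euclidean embedding with at most one complex coordinate for each edge of $P$ (theorem \ref{euclid}). For toric varieties and a suitable character, the monomials alone define an embedding (theorem \ref{toric}). These are Theorems 5.6, 5.5 and 6.1 of \cite{BK}; all numbers refer to the arXiv version.

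The proof of the main theorem in \cite{BK}, the only one known to us, has three separate parts. Injectivity is checked face by face, using isotropy subgroups, local standardness of the action and an exact sequence of tori for each face. The immersion property comes from a Jacobian in mixed Cartesian and angular coordinates, again adapted to a face. The induced map in cohomology is found from the multiplicities of characteristic submanifolds and the presentation of $H^2(M,\m Z)$.

Our proof uses none of these tools. Fix a vertex $v$ and use $K$ to make the $m-n$ coordinates that do not vanish over $v$ real and positive. The moment map then determines these coordinates, and each of the other $n$ is read off from a ratio of two monomials. This is formula (\ref{key}). It provides a smooth left inverse, and so proves injectivity and the immersion property at once, on all faces through $v$. The statement on cohomology follows from a one-line isomorphism of line bundles.

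The ingredients have been used before. The monomials and the reason why they have no common zero are taken from \cite{BK}, and the shape of their ratios is noted in the Jacobian computation there. The normalization of coordinates at a vertex is a standard chart of symplectic toric geometry. It is studied in detail by Duistermaat and Pelayo \cite[Section 3]{DP}, who also express the complex coordinates of a toric variety in this chart. In the toric case we add the usual monotonicity argument for moment maps (cf.\ \cite[Appendix 1]{guillemin}), which replaces the Hessian computation on open faces in \cite{BK}. Our contribution is the observation that this normalization inverts the map of \cite{BK} explicitly, for arbitrary $(P,\Lambda)$ and $\tilde k$.

\section{Notation}

$\m T^m\subset\m C^m$ is the group of vectors with all coordinates of modulus one, acting on $\m C^m$ coordinatewise;

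$T_J\subset\m T^m$ is the coordinate subtorus with indices in $J\subset[1,m]$;

$t^a=t_1^{a_1}\cdots t_m^{a_m}$ is the character of $\m T^m$ given by $a\in\m Z^m$;

$|a|=(|a_1|,\ldots,|a_m|)$ is the vector of absolute values;

$f_i(P)$ counts the $i$-dimensional faces of a polytope $P$;

$\varphi_a\colon\m C^m\to\m C$ is the monomial
$$
\varphi_a(z)=\prod_{a_j>0}z_j^{a_j}\prod_{a_j<0}\bar z_j^{\,-a_j},
$$
so that $\varphi_a(tz)=t^a\varphi_a(z)$ for $t\in\m T^m$.

\section{Combinatorial data and quasitoric manifolds}

Quasitoric manifolds go back to Davis and Januszkiewicz \cite{DJ}. As in \cite{BK}, we work with their smooth model from \cite{BPR}. Let $P\subset\m R^n$, $n\geqslant1$, be a simple $n$-polytope with facets $F_1,\ldots,F_m$, given by irredundant inequalities $h_j(x)\geqslant0$. Write
$$
i_P(x)=(h_1(x),\ldots,h_m(x))=A_Px+b_P.
$$
The {\it moment-angle manifold} is the compact smooth submanifold
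$$
\Z_P=\{z\in\m C^m\colon (|z_1|^2,\ldots,|z_m|^2)\in i_P(P)\}.
$$

For a vertex $v$ put $I_v=\{i\colon v\in F_i\}$ and $J_v=[1,m]\setminus I_v$. Let $\Lambda$ be an integral $(n\times m)$-matrix such that, for each $v$, the submatrix $\Lambda_v$ with columns in $I_v$ has determinant $\pm1$. It defines an epimorphism $l\colon\m T^m\to\m T^n$, whose kernel $K$ acts freely on $\Z_P$. The {\it quasitoric manifold} is the closed $\m T^n$-manifold $M=\Z_P/K$, with the smooth structure for which $\pi_l\colon\Z_P\to M$ is a principal $K$-bundle. Its {\it moment map} $\pi\colon M\to P$ is defined by
\begin{equation}\label{moment}
|z_j|^2=h_j(x),\quad j\in[1,m],\qquad\text{where } x=\pi(\pi_l(z)).
\end{equation}
Since $i_P$ is injective, $x$ is an affine function of $|z_1|^2,\ldots,|z_m|^2$. In particular, $\pi$ is smooth.

Let $u_{v,i}\in\m Z^m$, $i\in I_v$, be the rows of $\Lambda_v^{-1}\Lambda$. Thus $u_{v,i}$ has coordinate $1$ at $i$ and coordinate $0$ at the other indices of $I_v$. As $\Lambda_v\in GL(n,\m Z)$, the group $K$ is given by the equations $t^{u_{v,i}}=1$, $i\in I_v$. They express each $t_i$, $i\in I_v$, as a monomial in the $t_j$, $j\in J_v$. Hence
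\begin{equation}\label{iso}
\text{the projection } K\to T_{J_v}\text{ is an isomorphism.}
\end{equation}

The open sets
$$
M_v=\{p\in M\colon h_j(\pi(p))>0\text{ for all }j\in J_v\}
$$
cover $M$, because $p\in M_v$ for any vertex $v$ of the smallest face containing $\pi(p)$. By (\ref{moment}) and (\ref{iso}), a point $p\in M_v$ has exactly one representative $z\in\Z_P$ whose coordinates $z_j$, $j\in J_v$, are real and positive. We denote it by $\sigma_v(p)$.

\section{Equivariant embeddings by monomial maps}

We first recall the exponents used in \cite{BK}. For an edge $r$ of $P$, let $\alpha_r\in\m Z^n$ be a primitive vector orthogonal to the columns of $\Lambda$ that correspond to the facets containing $r$. Put $u_r=\Lambda^T\alpha_r$, with the sign chosen so that the first nonzero coordinate of $u_r$ is positive. If $r$ is the edge at $v$ that leaves the facet $F_i$, then $\pm\alpha_r$ is the row of $\Lambda_v^{-1}$ indexed by $i$, so $u_r=\pm u_{v,i}$.

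Fix a character $\tilde k\colon K\to\m T^1$. By (\ref{iso}), for each vertex $v$ there is a unique $b_v\in\m Z^m$ that vanishes on $I_v$ and satisfies $t^{b_v}=\tilde k(t)$ on $K$. Choose signs $\varepsilon_{v,i}=\pm1$ and set
$$
a_{v,i}=b_v+\varepsilon_{v,i}u_{v,i},\qquad
X=\{b_v,\ a_{v,i}\colon v\text{ a vertex},\ i\in I_v\}.
$$
Every $a\in X$ restricts to $\tilde k$ on $K$, and $|X|\leqslant(n+1)f_0(P)$.

The set $X_{\tilde k}$ of \cite{BK} corresponds to the following signs. Let $r=[v,v']$ be the edge at $v$ leaving $F_i$. The vector $b_{v'}-b_v$ is trivial on $K$, so it lies in $\Lambda^T\m Z^n$. It vanishes on $I_v\setminus\{i\}$, so it is an integer multiple of $u_r$. If it is nonzero, one steps from $b_v$ towards $b_{v'}$; otherwise one takes $a_{v,i}=b_v+u_r$. The proof of the main theorem does not depend on this rule.

\begin{theorem}\label{euclid}
Let $q\leqslant f_1(P)$ be the number of distinct vectors $u_r$. The monomials $\varphi_{u_r}$ induce a map $\tilde\varphi\colon M\to\m C^q$, and
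$$
\pi\times\tilde\varphi\colon M\to\m R^n\times\m C^q
$$
is a smooth embedding. It is equivariant for the trivial action of $\m T^n$ on $\m R^n$ and the representation on $\m C^q$ with weights $\alpha_r$. It is real-algebraic, that is, its lift to $\Z_P$ is polynomial in $z$ and $\bar z$.
\end{theorem}

This is a special case of the main theorem. Let $\xi_{\tilde k}=\Z_P\times_K\m C$ be the line bundle over $M$ defined by the identifications $(tz,\lambda)\sim(z,\tilde k(t)\lambda)$, $t\in K$.

\begin{theorem}\label{projective}
Let $\tilde k$ and the signs $\varepsilon_{v,i}$ be arbitrary, and let $q=|X|$.
\begin{enumerate}
\item The map $\varphi_X=(\varphi_a)_{a\in X}$ induces a smooth map $\tilde\varphi_X\colon M\to\m CP^{q-1}$, equivariant for a representation $\m T^n\to\m T^q$.
\item The map $\Psi=\pi\times\tilde\varphi_X\colon M\to P\times\m CP^{q-1}\subset\m R^n\times\m CP^{q-1}$ is a smooth embedding.
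\item The pullback of the tautological bundle under $\tilde\varphi_X$ is $\xi_{\tilde k}$. Hence $\tilde\varphi_X^*$ on $H^2(\m CP^{q-1},\m Z)\simeq H^2(\m CP^\infty,\m Z)$ is the homomorphism induced by the classifying map of $\xi_{\tilde k}$.
\item If $\tilde k$ is trivial, then $\tilde\varphi_X(M)$ is contained in an affine chart.
\end{enumerate}
\end{theorem}

\begin{example}
For $M=\m CP^n$ over the simplex, the embedding of theorem \ref{euclid} records the entries $z_i\bar z_j$ of a Hermitian matrix of rank one. Where $z_j\ne0$, we may assume $z_j>0$. Then $z_j$ is the square root of a diagonal entry, and $z_i=(z_i\bar z_j)/z_j$. The general proof is the same computation.
\end{example}

{\it Proof of theorem \ref{projective}.}
(1) The monomial $\varphi_{b_v}$ involves only the coordinates in $J_v$, so it has no zeros over $M_v$. Thus $\varphi_X$ has no zeros on $\Z_P$. Since $\varphi_X(tz)=\tilde k(t)\varphi_X(z)$ for $t\in K$, it induces a smooth map $M\to\m CP^{q-1}$. For a fixed $a_0\in X$, the characters $t^{a-a_0}$, $a\in X$, are trivial on $K$ and define the required representation of $\m T^m/K=\m T^n$.

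(2) Fix a vertex $v$. Let $p\in M_v$, $z=\sigma_v(p)$ and $\Psi(p)=(x,[w])$, where $w=(w_a)_{a\in X}$. For $i\in I_v$ put $c_i=|a_{v,i}|-|b_v|$, with coordinates $c_{ij}$. Write $\hat z_i=z_i$ if $\varepsilon_{v,i}=1$, and $\hat z_i=\bar z_i$ otherwise. On $I_v$ the vector $b_v$ is zero, and the only nonzero coordinate of $a_{v,i}$ is $\varepsilon_{v,i}$, at the index $i$. The $z_j$ with $j\in J_v$ are positive. Therefore
\begin{equation}\label{key}
z_j=\sqrt{h_j(x)}\quad(j\in J_v),\qquad
\hat z_i=\frac{w_{a_{v,i}}}{w_{b_v}}\prod_{j\in J_v}z_j^{-c_{ij}}\quad(i\in I_v).
\end{equation}
These formulas define a smooth map $R_v\colon(x,[w])\mapsto z\in\m C^m$ on the open set
$$
\{(x,[w])\colon w_{b_v}\ne0,\ h_j(x)>0\text{ for }j\in J_v\}\subset\m R^n\times\m CP^{q-1},
$$
and they say that $\sigma_v=R_v\circ\Psi$ on $M_v$. So $\sigma_v$ is smooth. Being a section of $\pi_l$, it is injective and has injective differential. Hence the same is true of $\Psi$ on $M_v$.

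Two points with the same image under $\Psi$ have the same image under $\pi$, and so lie in a common $M_v$. Thus $\Psi$ is an injective immersion of the compact manifold $M$, that is, an embedding.

(3) The formula $(z,\lambda)\mapsto\lambda\varphi_X(z)$ respects the identifications defining $\xi_{\tilde k}$. It maps the fibre over $p$ isomorphically onto the line $\tilde\varphi_X(p)\subset\m C^q$.

(4) If $\tilde k$ is trivial, then $b_v=0$ and $\varphi_{b_v}=1$.
$\Box$

\medskip
{\it Proof of theorem \ref{euclid}.}
For trivial $\tilde k$, the set $X_{\tilde k}$ consists of $0$ and the vectors $u_r$. In the chart $w_0\ne0$, the embedding $\Psi$ is $\pi\times\tilde\varphi$. Its lift to $\Z_P$ is polynomial, and $\varphi_{u_r}(tz)=l(t)^{\alpha_r}\varphi_{u_r}(z)$.
$\Box$

\section{Projective embeddings in the toric case}

The lattice points of a nonsingular lattice polytope embed the corresponding toric variety in a projective space \cite{fulton}. In the present setting, this corresponds to dropping the factor $\pi$ from $\Psi$.

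\begin{theorem}\label{toric}
Assume that $b_P\in\m Z^m$ and $A_P^T=B\Lambda D$, where $B$ is invertible and $D$ is diagonal with diagonal entries $\pm1$. Let $\tilde k$ be the restriction to $K$ of the character $Db_P$, and let $X=X_{\tilde k}$. Then $\tilde\varphi_X\colon M\to\m CP^{q-1}$ is a smooth embedding.
\end{theorem}

\begin{corollary}
If $b_P\in\m Z^m$ and $\Lambda=A_P^T$, then $M$ is embedded equivariantly in a projective space by the monomials whose exponents are the vertices of $i_P(P)$ and the lattice points next to them on the edges.
\end{corollary}

The statement of \cite[Theorem 6.1]{BK} has $b_P$ in place of $Db_P$. The two agree when $D$ is the unit matrix. For general $D$, the proof given there works with the character $Db_P$, and the following example shows that this is the correct reading.

\begin{example}
Take $P=[-1,1]$, $A_P=(1,-1)^T$, $b_P=(1,1)^T$, $\Lambda=(1,1)$, $B=1$ and $D=\op{diag}(1,-1)$. Then $K=\{(t,t^{-1})\}$. The character $b_P$ is trivial on $K$ and gives the map $[1:z_1z_2]$, which identifies the two fixed points. The character $Db_P$ gives the conic $[z_1^2:z_1\bar z_2:\bar z_2^2]$.
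\end{example}

{\it Proof of theorem \ref{toric}.}
We first locate $X$. Since $DA_P=\Lambda^TB^T$, the vector $Di_P(v)-Db_P=DA_Pv$ is a real combination of the $u_{v,i}$. The coefficients are its coordinates in $I_v$, which are those of $-Db_P$ and hence integers. So $Di_P(v)$ is integral, restricts to $\tilde k$ and vanishes on $I_v$. This means that $b_v=Di_P(v)$. In particular, the $b_v$ are distinct, and by the sign rule $a_{v,i}$ is the lattice point next to $b_v$ on the corresponding edge of $Di_P(P)$. Thus $|a|=Da\in i_P(P)$ for all $a\in X$. For unit $D$ these are the exponents in the corollary.

All coordinates of $|b_v|=i_P(v)$ in $J_v$ are positive, so $M_v$ is the full preimage of the chart $w_{b_v}\ne0$. It therefore suffices to show that $\tilde\varphi_X$ is an injective immersion on each $M_v$.

Fix $v$. The vectors $c_i$, $i\in I_v$, lie in $\op{Im}A_P$, and their coordinates in $I_v$ form the unit matrix. So they are a basis of $\op{Im}A_P$. Given real numbers $\eta_j$, $j\in J_v$, we always extend them to a vector $\eta\in\m R^m$ by
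$$
\eta_i=-\sum_{j\in J_v}c_{ij}\eta_j,\qquad i\in I_v.
$$
Then $\eta$ is orthogonal to every $c_i$, hence to $\op{Im}A_P$. By (\ref{moment}),
\begin{equation}\label{const}
\sum_{k=1}^m\eta_k|z_k|^2=\langle\eta,b_P\rangle\quad\text{for all }z\in\Z_P.
\end{equation}

Let $p,p'\in M_v$ have the same image under $\tilde\varphi_X$. Put $z=\sigma_v(p)$, $z'=\sigma_v(p')$ and $\eta_j=\log(z_j'/z_j)$ for $j\in J_v$. The second formula in (\ref{key}) shows that $z_k'=e^{\eta_k}z_k$ for all $k\in[1,m]$. Now (\ref{const}) gives
$$
\sum_{k=1}^m\eta_k(e^{2\eta_k}-1)|z_k|^2=0.
$$
Every term is nonnegative, so $\eta_j=0$ for $j\in J_v$. Hence $\eta=0$ and $p=p'$.

Similarly, let $\zeta\in T_pM$ lie in the kernel of $d\tilde\varphi_X$. Put $\dot z=d\sigma_v(\zeta)$ and $\eta_j=\dot z_j/z_j\in\m R$ for $j\in J_v$. Differentiating the second formula in (\ref{key}) shows that $\dot z_k=\eta_kz_k$ for all $k$. Differentiating (\ref{const}), with this $\eta$ held fixed, gives $\sum_k\eta_k^2|z_k|^2=0$. Again $\eta=0$, so $\dot z=0$ and $\zeta=d\pi_l(\dot z)=0$.
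$\Box$

\end{document}
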